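\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{Short proofs of Ramsey-type results for threshold graphs\\ and orderable colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge-colored graph is \emph{orderable} if, in some ordering of its vertices, the color of each edge depends only on its earlier end. With two colors, orderable cliques correspond to induced threshold graphs. Li recently proved three theorems on this notion: exponential bounds on the number of vertices that forces an induced threshold graph, an exact formula for the unordered canonical Ramsey number $CR(s,3)$, and the equality $r'_2(K_{s,t})=CR(K_{s,t},K_3)=\left(\frac{2^s}{s+1}+o(1)\right)t$ for fixed $s$ and large $t$. We give short proofs of all three, with the same constants and error terms. The proofs use no computer-assisted base cases and no classification of locally grid graphs. Their only external tools are Gallai's partition theorem, the Lov\'asz Local Lemma and Hoeffding's inequality.
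\end{abstract}

\section{Introduction}\label{sec:intro}

Ramsey's theorem finds a large clique or independent set in every large graph. Both are examples of \emph{threshold graphs}, the graphs that can be built one vertex at a time by joining each new vertex to all or to none of the earlier ones. Li~\cite{Li} asked how many vertices are needed when any threshold graph will do.

\begin{definition}[\cite{Li}]
{\rm Let $r'_2(s)$ be the least $n$ for which all graphs on $n$ vertices have an induced threshold subgraph with $s$ vertices.}
\end{definition}

This paper gives simpler proofs of the main results of~\cite{Li}. The first is the following.

\begin{theorem}[{\cite[Theorem~1.2]{Li}}]\label{thm:threshold}
As $s\to\infty$,
\[
\left(\sqrt2\ln2-o(1)\right)2^{s/2}<r'_2(s)\le\left\lceil\frac{13}{48}2^s\right\rceil .
\]
The upper bound is valid for all $s\ge6$.
\end{theorem}

The other results concern a notion due to Richer~\cite{Ric}, which Brosch, Lidick\'y, Miyasaki and Puges~\cite{BLMP} studied for general graphs.

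\begin{definition}[\cite{Ric,BLMP,Li}]
{\rm An edge-colored graph is \emph{orderable} if its vertices can be listed so that each vertex sends only one color, its \emph{forward color}, to later vertices. It is \emph{rainbow} if no color is repeated. We write $r'_2(F)$ for the least $n$ such that every red--blue $K_n$ contains an orderable $F$. We write $CR(F,H)$ for the least $n$ such that every edge-colored $K_n$, whatever the number of colors, contains an orderable $F$ or a rainbow $H$. Finally, $CR(s,t)=CR(K_s,K_t)$.}
\end{definition}

A red--blue clique is orderable exactly when its red graph is a threshold graph, as one sees by reading the list backwards. Hence $r'_2(s)=r'_2(K_s)$. Also $r'_2(F)\le CR(F,K_3)$, since a rainbow triangle needs three colors.

For fixed $s$, the order of growth of $CR(s,t)$ was found by Jiang~\cite{Jiang} and by Araujo and Peng~\cite{ArPe}. For $t=3$, Brosch et al.~\cite{BLMP} reached $CR(6,3)=26$ by computer, and Li obtained the general formula.

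\begin{theorem}[{\cite[Theorem~1.5]{Li}}]\label{thm:CR}
For $s\ge3$,
\[
CR(s,3)=\begin{cases}2\cdot5^{(s-3)/2}+1&\text{if $s$ is odd},\\ 5^{(s-2)/2}+1&\text{if $s$ is even}.\end{cases}
\]
\end{theorem}

The third result deals with complete bipartite graphs. It comes with an explicit upper bound, which we also prove.

\begin{theorem}[{\cite[Theorem~1.7]{Li}}]\label{thm:bip}
Fix $s\ge2$. For all large $t$,
\[
\frac{2^s}{s+1}t-O_s\left(\sqrt{t\ln t}\right)\le r'_2(K_{s,t})=CR(K_{s,t},K_3)\le\frac{2^s}{s+1}t+O_s(1).
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.8]{Li}}]\label{thm:explicit}
For $t\ge1$ and $s\ge3$,
\[
CR(K_{2,t},K_3)\le\left\lfloor\frac{4t}3\right\rfloor+2,\qquad
CR(K_{s,t},K_3)\le\left\lceil\frac{2^s}{s+1}(t-1)+\frac{(s-1)(s+6)}6\right\rceil+1 .
\]
\end{theorem}

The proofs in~\cite{Li} are the only earlier ones known to us. Most of their length is in the upper bounds, and that is where ours differ.

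\begin{itemize}
\item The constant $13/48$ comes from $r'_2(6)\le18$. Li proves this by analyzing the relevant graphs on eight and nine vertices and quoting the classification of locally $3\times3$ grid graphs. We count the edges between the two neighborhoods of one vertex.
\item Li's induction for Theorem~\ref{thm:CR} starts from the values in~\cite{BLMP} and narrows a Gallai partition down to eleven parts through five claims. Ours starts from a single vertex and has three short cases.
\item Theorem~\ref{thm:explicit} rests on an inequality for sums of falling factorials, proved in \cite[Lemmas~4.5 and 4.7--4.9]{Li} by beta integrals and several pages of coefficient comparisons. We derive it from the recurrence~\eqref{eq:rec}.
\item For the equality in Theorem~\ref{thm:bip}, Li uses weighted reduced graphs and an iterated decomposition. We look at one part of one Gallai partition.
\end{itemize}

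Several ingredients are taken from earlier work. The two probabilistic lower bounds follow~\cite{Li} in condensed form; the first is Spencer's method~\cite{Spe}. The coloring for Theorem~\ref{thm:CR}, also used by Li, is that of Chung and Graham~\cite{ChGr}. From~\cite{Li} we also keep the device of prefixing vertices from other Gallai parts, the parity step in Corollary~\ref{cor:upper}, the averaging over $s$-tuples, and the extensions in Lemma~\ref{le:part}. Edge counts of the type~\eqref{eq:count} occur there too, in the proofs of Theorems~\ref{thm:CR} and~\ref{thm:bip}. Everything we use from~\cite{Li} is proved below.

Section~\ref{sec:pre} sets up the notation. Theorems~\ref{thm:threshold} and~\ref{thm:CR} are proved in Section~\ref{sec:complete}, and Theorems~\ref{thm:bip} and~\ref{thm:explicit} in Section~\ref{sec:bip}. Section~\ref{sec:conclusion} contains some consequences and a question.

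\section{Preliminaries}\label{sec:pre}

By a \emph{coloring} $G$ we mean an edge-colored complete graph, and $|G|$ is its number of vertices. A vertex set $X$ is identified with the coloring it induces. We write $\tau(X)$ for the largest order of an orderable clique in $X$. The sets of vertices outside $X$ that are joined to all of $X$ in red, or to all of $X$ in blue, are $R(X)$ and $B(X)$. For a single vertex we write $R(v)$ and $B(v)$. A \emph{pentagon} is a $K_5$ colored with two colors, each forming a $5$-cycle.

A \emph{Gallai coloring} is one without rainbow triangles.

\begin{theorem}[Gallai~\cite{Gal}; see~\cite{GySi}]\label{thm:Gallai}
The vertices of a Gallai coloring $G$ with $|G|\ge2$ can be split into at least two nonempty parts so that any two parts are joined in a single color, and at most two colors occur between parts.
\end{theorem}

We call this a \emph{Gallai partition}, and we always name the colors between parts red and blue.

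A sequence $(v_1,\dots,v_j)$ of distinct vertices outside $X$ \emph{precedes} $X$ if each $v_i$ sends only one color to $\{v_{i+1},\dots,v_j\}\cup X$. If such a sequence exists, $X$ is \emph{$j$-deep}. Writing the sequence in front of an orderable clique of $X$ gives the following.

\begin{fact}\label{fa:deep}
If $X$ is $j$-deep in $G$, then $\tau(X)\le\tau(G)-j$.
\end{fact}

\begin{fact}\label{fa:small}
Let $G$ be a red--blue coloring. If $\tau(G)\le2$, then $|G|\le2$. If $\tau(G)\le3$, then $|G|\le4$ or $G$ is a pentagon.
\end{fact}

\begin{proof}
A red--blue triangle has two edges of the same color, so it is orderable. This proves the first statement. If $\tau(G)\le3$, it follows that the $1$-deep sets $R(v)$ and $B(v)$ have size at most $2$. So $|G|\le5$, and in case of equality both colors are $2$-regular.
\end{proof}

\section{Results on orderable complete graphs}\label{sec:complete}

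We need the symmetric Local Lemma.

\begin{lemma}[\cite{ErLo}; see {\cite[Chapter~5]{AlSp}}]\label{le:LLL}
Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $d$ of the others. If $ep(d+1)\le1$, then with positive probability none of them occurs.
\end{lemma}

\subsection{The lower bound on $r'_2(s)$}

\begin{lemma}\label{le:lower}
Fix $0<\varepsilon<1$. For large $s$ we have $r'_2(s)>(1-\varepsilon)(\ln2)\,2^{(s+1)/2}$.
\end{lemma}

\begin{proof}
Let $a_s$ count the ordered partitions of an $s$-set, with $a_0=1$. Then $a_s=\sum_{j=1}^s\binom sja_{s-j}$. Since $\sum_{j\ge1}(\ln2)^j/j!=1$, induction gives $a_s\le s!(\ln2)^{-s}$.

Cut the list of an orderable red--blue $K_s$ into maximal intervals of constant forward color. The colors of the intervals alternate, so the coloring is determined by this ordered partition and the first color. Thus at most $2a_s$ red--blue colorings of $K_s$ are orderable. (A sharp count is in~\cite{BePe}.)

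Let $n=\lfloor(1-\varepsilon)(\ln2)2^{(s+1)/2}\rfloor$, and color $K_n$ red and blue uniformly at random. A given $s$-set is orderable with probability at most $p=2\,s!(\ln2)^{-s}2^{-\binom s2}$. This event is mutually independent of those for the $s$-sets that meet it in at most one vertex, so we may take $d+1\le\binom s2n^{s-2}/(s-2)!$. As $(s+1)(s-2)/2=\binom s2-1$,
\[
ep(d+1)\le es^4(\ln2)^{-s}2^{-\binom s2}n^{s-2}\le\frac{es^4(1-\varepsilon)^{s-2}}{2(\ln2)^2}\longrightarrow0 .
\]
Lemma~\ref{le:LLL} now gives $r'_2(s)\ge n+1$ for large $s$.
\end{proof}

\subsection{The upper bound on $r'_2(s)$}

All colorings in this subsection are red--blue. Given a vertex $v$, write $R=R(v)$ and $B=B(v)$. For $x\in R$ and $z\in B$, put
\[
B_x=B\cap R(x),\qquad R_z=R\cap B(z).
\]
These sets are $2$-deep, being preceded by $(x,v)$ and $(z,v)$ respectively. Counting the red and the blue edges between $R$ and $B$ gives
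\begin{equation}\label{eq:count}
|R||B|=\sum_{x\in R}|B_x|+\sum_{z\in B}|R_z| .
\end{equation}

\begin{lemma}\label{le:nine}
If $\tau(G)\le4$, then $|G|\le9$. If moreover $|G|=9$, then the red graph is $4$-regular and $G$ contains no pentagon.
\end{lemma}

\begin{proof}
By Facts~\ref{fa:deep} and~\ref{fa:small}, each red or blue neighborhood is a pentagon or has at most four vertices, and each summand in~\eqref{eq:count} is at most $2$. So $|R||B|\le2(|R|+|B|)$. This fails for the sizes $5,4$ and $5,5$, whence $|G|\le9$.

Let $|G|=9$, and suppose that the red graph is not $4$-regular. Exchanging the colors if necessary, we find a vertex $v$ with $|R|=5$ and $|B|=3$, so $R$ is a pentagon. Each vertex of $B$ has at least three red neighbors in $R$, which gives $\sum_x|B_x|\ge9$. Hence $|B_x|=2$ for all $x\in R$, except that one $B_x$ may be a singleton. Choose $z\in B$ outside this singleton, if there is one, and let $Z=R\cap R(z)$.

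For $x\in Z$, the set $R(x)$ consists of $v$, the two red neighbors $x',x''$ of $x$ in $R$, and the two vertices of $B_x$. It is therefore a pentagon containing the red path $x'vx''$. So $z$ is joined in red to exactly one of $x',x''$. Thus $Z$ induces a perfect matching in the red $5$-cycle on $R$. This is impossible, since $|Z|\ge3$.

We now have $|R|=|B|=4$ for every $v$, and~\eqref{eq:count} forces $|B_x|=2$ for all $x\in R$. So $x$ has exactly $4-1-2=1$ red neighbor in $R$. In other words, every red neighborhood induces a red perfect matching. In particular, every red edge lies in a red triangle. If $G$ contained a pentagon, the triangles on its five red edges would have their third vertices among the four remaining vertices. Some vertex $w$ would serve two of these edges. But the ends of two edges of a $5$-cycle span a path with two edges, whereas the red edges in $R(w)$ form a matching.
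\end{proof}

\begin{lemma}\label{le:eighteen}
$r'_2(6)\le18$.
\end{lemma}

\begin{proof}
Suppose that $|G|=18$ and $\tau(G)\le5$. By Lemma~\ref{le:nine}, all red and blue neighborhoods have at most nine vertices. Fix $v$. By symmetry we may assume $|R|=9$ and $|B|=8$, and then the second part of Lemma~\ref{le:nine} applies to $R$.

A vertex $x\in R$ is joined in red to $v$ and to four vertices of $R$, so $|B_x|\le4$. For $z\in B$, the set $R_z\subseteq R$ satisfies $\tau(R_z)\le3$ and is not a pentagon, so $|R_z|\le4$. Now~\eqref{eq:count} gives $72\le4\cdot17=68$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:upper}
For $s\ge6$ we have $r'_2(s)\le\lceil13\cdot2^s/48\rceil$.
\end{corollary}

\begin{proof}
The number $13\cdot2^s/48=13\cdot2^{s-4}/3$ has fractional part $1/3$ for even $s$ and $2/3$ for odd $s$. Let $b_s$ be its integer part. If $s$ is even, then $b_s$ is odd and $b_{s+1}=2b_s$. If $s$ is odd, then $b_{s+1}=2b_s+1$.

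We show by induction that $\tau(G)<s$ implies $|G|\le b_s$. Since $b_6=17$, the base case is Lemma~\ref{le:eighteen}. If $\tau(G)<s+1$, then all red and blue degrees are at most $b_s$, so $|G|\le2b_s+1$. Equality would make the red graph $b_s$-regular of odd order, which cannot happen when $b_s$ is odd. Hence $|G|\le b_{s+1}$.
\end{proof}

Lemma~\ref{le:lower} and Corollary~\ref{cor:upper} prove Theorem~\ref{thm:threshold}.

\subsection{The exact value of $CR(s,3)$}

Define an increasing function $f$ on the integers by $f(1)=1$, $f(2)=2$ and $f(k+2)=5f(k)$. Theorem~\ref{thm:CR} says that $CR(s,3)=f(s-1)+1$, so it follows from the next two lemmas.

\begin{lemma}\label{le:construction}
For $j\ge0$ there is a Gallai coloring $G_j$ with $|G_j|=f(j+1)$ and $\tau(G_j)\le j+1$.
\end{lemma}

\begin{proof}
Let $G_0$ be a vertex and $G_1$ an edge. To form $G_{j+2}$, take a pentagon in two new colors and substitute a copy of $G_j$ for each vertex. By induction, $G_j$ has $f(j+1)$ vertices and $j$ colors, and each of its triangles has exactly two colors. In an orderable $K_{j+2}$, two of the first $j+1$ vertices would have the same forward color. With the last vertex they would form a monochromatic triangle.
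\end{proof}

\begin{lemma}\label{le:CRupper}
Every Gallai coloring $G$ satisfies $|G|\le f(\tau(G))$.
\end{lemma}

\begin{proof}
We use induction on $|G|$, the case $|G|\le1$ being clear. Let $k=\tau(G)$, and call $|X|/f(k)$ the \emph{weight} of a vertex set $X$. We must show that $G$ has weight at most $1$. By Fact~\ref{fa:deep} and induction, a $j$-deep set with $j\ge1$ has at most $f(k-j)$ vertices. So its weight is at most
\[
\frac12,\quad\frac15,\quad\frac1{10},\quad\frac1{25}\qquad\text{for } j=1,\ 2,\ 3,\ 4\text{ respectively.}
\]
Take a Gallai partition. For each part $P$, the sets $R(P)$ and $B(P)$ are $1$-deep unions of parts, and together they cover the complement of $P$.

\medskip\noindent\textbf{Case 1.} \emph{For some part $P$, one of $R(P)$ and $B(P)$ is empty.}

Both $P$ and its complement are $1$-deep, so the total weight is at most $1$.

\medskip
From now on we assume that Case~1 does not occur. Then every part $P$ is $2$-deep. Indeed, for $x\in R(P)$ and $z\in B(P)$, the sequence $(x,z)$ precedes $P$ if $xz$ is red, and $(z,x)$ does if $xz$ is blue.

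\medskip\noindent\textbf{Case 2.} \emph{Some part $P$ is not $3$-deep.}

Suppose that $R(P)$ contains a red edge $xx'$, and take $z\in B(P)$. If $zx$ and $zx'$ are both blue, then $(z,x,x')$ precedes $P$. Otherwise we may assume that $zx$ is red. Then $(x,x',z)$ or $(x,z,x')$ precedes $P$, according as $x'z$ is red or blue. Each alternative contradicts the choice of $P$.

So any two parts inside $R(P)$ are joined in blue. Take a part $Q\subseteq R(P)$ and vertices $p\in P$ and $q\in Q$. Then $(p,q)$ precedes $R(P)\setminus Q$, and hence $R(P)$ is the union of two $2$-deep sets. By symmetry, so is $B(P)$. Together with $P$, we have covered $G$ by five $2$-deep sets, and the total weight is at most $1$.

\medskip\noindent\textbf{Case 3.} \emph{Every part is $3$-deep.}

If there are at most ten parts, we are done. Otherwise pick one vertex from each part. By Lemma~\ref{le:nine}, these vertices contain an orderable $K_5$, listed as $v_1,\dots,v_5$. Let $P$ and $Q$ be the parts containing $v_4$ and $v_5$. Both are $4$-deep, since $(v_1,v_2,v_3,v_5)$ precedes $P$ and $(v_1,v_2,v_3,v_4)$ precedes $Q$. By symmetry assume $Q\subseteq R(P)$. Then $G$ is covered by
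\[
P,\qquad Q,\qquad B(P),\qquad R(P)\cap R(Q),\qquad R(P)\cap B(Q).
\]
The last two sets are preceded by $(v_4,v_5)$. So the total weight is at most $\frac2{25}+\frac12+\frac25<1$.
\end{proof}

\section{Results on orderable complete bipartite graphs}\label{sec:bip}

For a coloring $G$ and $s\ge1$, let $\beta_s(G)$ be the largest $t$ such that $G$ contains an orderable $K_{s,t}$, with $\beta_s(G)=0$ when $|G|\le s$. We allow $t<s$. A star is orderable with its center listed last, so $\beta_1(G)=|G|-1$. Put
\[
\alpha_s=\frac{s+1}{2^s},\qquad\kappa_s=\frac{s(s-1)}6,\qquad L_s(n)=\alpha_s(n-s-\kappa_s).
\]
The sequence $\alpha_s$ is strictly decreasing, with $\alpha_1=1$, and
\begin{equation}\label{eq:alpha}
\tfrac12\alpha_{s-2}\ge\alpha_s\quad\text{for } s\ge3,\text{ with strict inequality for } s\ge4 .
\end{equation}

In a red--blue coloring, a vertex $y$ is \emph{compatible} with a tuple $(x_1,\dots,x_s)$ of other, distinct vertices if its red neighbors in the tuple form an initial segment. The following lemma is the classical description of lonesum matrices~\cite{Rys}, in the form used in~\cite{Li}.

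\begin{lemma}\label{le:chain}
A red--blue coloring contains an orderable $K_{s,t}$ if and only if some $s$-tuple has at least $t$ compatible vertices.
\end{lemma}

\begin{proof}
Given a tuple, let $T_j$ be the set of compatible vertices whose initial segment has length $j$. The list $T_0,x_1,T_1,\dots,x_s,T_s$ shows that the complete bipartite graph between the tuple and $\bigcup_jT_j$ is orderable.

Conversely, an orderable $K_{s,t}$ has no alternating $4$-cycle, since the first vertex of the cycle would send two colors forward. So the red neighborhoods of its $t$ vertices on one side form a chain under inclusion. They are therefore initial segments of some ordering of the other side.
\end{proof}

We also need Hoeffding's inequality.

\begin{lemma}[\cite{Hoe}]\label{le:Hoeffding}
If $Z$ is a sum of at most $n$ independent $\{0,1\}$-valued random variables and $\lambda>0$, then $\Pr[Z\ge\mathbb EZ+\lambda]\le e^{-2\lambda^2/n}$.
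\end{lemma}

\subsection{Upper bounds on $CR(K_{s,t},K_3)$}

\begin{lemma}\label{le:twocolors}
Let $G$ be a red--blue coloring on $n>s\ge2$ vertices. Then $\beta_s(G)\ge L_s(n)$, and the inequality is strict if $s\ge3$.
\end{lemma}

\begin{proof}
Write $q=n-1$ and $N=n-s$. Fix a vertex $y$, with red degree $a$ and blue degree $b=q-a$. Draw $x_1,\dots,x_s$ from the other vertices, uniformly and without replacement. Let $\pi(i,j)$ be the probability that the colors of $yx_1,\dots,yx_{i+j}$ spell a prescribed word with $i$ red and $j$ blue letters. By exchangeability, it does not depend on the word. Set
\[
p_k=\sum_{i+j=k}\pi(i,j),\qquad m_k=\pi(k,0)+\pi(0,k).
\]
Thus $p_s$ is the probability that $y$ is compatible with $(x_1,\dots,x_s)$. Summing $\pi(i,j)=\pi(i+1,j)+\pi(i,j+1)$ over $i+j=k-1$ gives
\begin{equation}\label{eq:rec}
2p_k=p_{k-1}+m_k\qquad(1\le k\le s).
\end{equation}
Since $p_0=1$, it follows that $2^sp_s=1+\sum_{k=1}^su_k$, where $u_k=2^{k-1}m_k$.

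With $(a)_k=a(a-1)\cdots(a-k+1)$, we have $m_k=((a)_k+(b)_k)/(q)_k$ and
\[
(a)_{k+1}+(b)_{k+1}=\left(\frac q2-k\right)\big((a)_k+(b)_k\big)+\frac{a-b}2\big((a)_k-(b)_k\big).
\]
The last term is nonnegative. Hence $u_{k+1}\ge\big(1-\frac k{q-k}\big)u_k$ for $1\le k<s$. As $u_1=1$, we get
\[
u_k\ge1-\sum_{i=1}^{k-1}\frac i{q-i}\ge1-\frac1N\binom k2\qquad(1\le k\le s).
\]
The first inequality is trivial if the sum is at least $1$, and otherwise follows from $\prod(1-\delta_i)\ge1-\sum\delta_i$ for $\delta_i\in[0,1]$. The second is strict for $k=2$ when $s\ge3$. Summing over $k$ and using $\binom{s+1}3=(s+1)\kappa_s$, we obtain $p_s\ge\alpha_s(1-\kappa_s/N)$.

This holds for every $y$. Averaging over $y$ shows that some $s$-tuple is compatible with at least an $\alpha_s(1-\kappa_s/N)$ fraction of the $N$ vertices outside it, and with strictly more if $s\ge3$. Lemma~\ref{le:chain} finishes the proof.
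\end{proof}

If a Gallai coloring uses at least three colors, then each of its Gallai partitions has a part with at least two vertices. One such part is all we need.

\begin{lemma}\label{le:part}
Let $s\ge2$, and let $X$ be a part of size $h$ in a Gallai partition of a coloring $G$ on $n$ vertices. Let $Y$ be the complement of $X$.
\begin{itemize}
\item[{\rm(i)}] If $h\ge s$, then $\beta_s(G)\ge\beta_s(X)+n-h$ and $\beta_s(G)\ge\beta_{s-1}(X)$.
\item[{\rm(ii)}] If $h<s$, then $\beta_s(G)\ge\frac12\beta_{s-h}(Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Each vertex of the nonempty set $Y$ is joined to $X$ entirely in red or entirely in blue.

(i) Vertices of $Y$ can be added to one side of an orderable complete bipartite graph in $X$, by listing them first. Add all of $Y$ to the $t$-side of a $K_{s,t}$ (possibly with $t=0$), or add one vertex of $Y$ to the $(s-1)$-side of a $K_{s-1,t}$.

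(ii) In an orderable $K_{s-h,t}$ in $Y$, at least half of the $t$-side is joined to $X$ in one color. Keep only these vertices on that side, add $X$ to the other side, and list $X$ first.
\end{proof}

\begin{lemma}\label{le:Gallaibound}
Every Gallai coloring $G$ on $n$ vertices satisfies $\beta_s(G)\ge L_s(n)$ for all $s\ge1$, and the inequality is strict if $s\ge3$.
\end{lemma}

\begin{proof}
We use induction on $n$. There is nothing to prove if $s=1$ or $L_s(n)<0$. So let $s\ge2$ and $n\ge s+\kappa_s>s$. By Lemma~\ref{le:twocolors}, we may assume that $G$ uses at least three colors, and we take a Gallai part of size $h\ge2$. If $h\ge s$, then Lemma~\ref{le:part}(i) gives
\[
\beta_s(G)\ge L_s(h)+n-h>L_s(n),
\]
because $\alpha_s<1$. If $2\le h<s$, then Lemma~\ref{le:part}(ii) gives
\[
\beta_s(G)\ge\tfrac12L_{s-h}(n-h)=\tfrac12\alpha_{s-h}(n-s-\kappa_{s-h})>L_s(n),
\]
by~\eqref{eq:alpha} and $\kappa_{s-h}<\kappa_s$.
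\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
It suffices to show $\beta_s(G)>t-1$ for Gallai colorings of the stated orders. For $s=2$ and $n=\lfloor4t/3\rfloor+2>4t/3+1$, we have $L_2(n)=\frac34(n-\frac73)>t-1$. For $s\ge3$, the identity $\frac{(s-1)(s+6)}6+1=s+\kappa_s$ shows that the stated order $n$ satisfies $L_s(n)\ge t-1$. In both cases Lemma~\ref{le:Gallaibound} applies.
\end{proof}

\subsection{The lower bound on $r'_2(K_{s,t})$}

\begin{lemma}\label{le:biplower}
For fixed $s\ge2$ and large $t$, we have $r'_2(K_{s,t})\ge t/\alpha_s-O_s(\sqrt{t\ln t})$.
\end{lemma}

\begin{proof}
Let $\lambda=\sqrt{st\ln t/\alpha_s}$ and $n=\lfloor(t-\lambda)/\alpha_s\rfloor$. Color $K_n$ red and blue uniformly at random. The vertices outside a fixed $s$-tuple are compatible with it independently, each with probability $\alpha_s$. So the number of compatible vertices has mean at most $t-\lambda$. By Lemma~\ref{le:Hoeffding}, it reaches $t$ with probability at most $e^{-2\lambda^2/n}\le t^{-2s}$. There are at most $n^s<t^{2s}$ tuples. By Lemma~\ref{le:chain}, some coloring of $K_n$ has no orderable $K_{s,t}$.
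\end{proof}

\subsection{Equality of the two parameters for large $t$}

A third color improves the slope $\alpha_s$ in Lemma~\ref{le:Gallaibound}.

\begin{lemma}\label{le:gain}
For each $s\ge2$ there is $\gamma_s>\alpha_s$ such that every Gallai coloring $G$ with $n$ vertices and at least three colors satisfies $\beta_s(G)\ge\gamma_sn-O_s(1)$.
\end{lemma}

\begin{proof}
Take a Gallai part $X$ of size $h\ge2$. In each of the following cases we obtain a slope larger than $\alpha_s$ that depends only on $s$, and we let $\gamma_s$ be the smallest of these slopes.

\medskip\noindent\textbf{Case 1.} $h\ge s$.

Lemmas~\ref{le:part}(i) and~\ref{le:Gallaibound} give
\[
\beta_s(G)\ge\max\{\alpha_sn+(1-\alpha_s)(n-h),\ \alpha_{s-1}h\}-O_s(1).
\]
Fix $\varepsilon>0$ with $(1-\varepsilon)\alpha_{s-1}>\alpha_s$. If $h\le(1-\varepsilon)n$, the first term gives the slope $\alpha_s+\varepsilon(1-\alpha_s)$. Otherwise the second gives the slope $(1-\varepsilon)\alpha_{s-1}$.

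\medskip\noindent\textbf{Case 2.} $h<s$ and $s\ge4$.

Lemmas~\ref{le:part}(ii) and~\ref{le:Gallaibound} give the slope $\frac12\alpha_{s-2}$, which exceeds $\alpha_s$ by~\eqref{eq:alpha}.

\medskip\noindent\textbf{Case 3.} $h=2$ and $s=3$.

Write $R=R(X)$ and $B=B(X)$, so that $|R|+|B|=n-2$. For $z\in R$, consider the complete bipartite graph between $X\cup\{z\}$ and $(R\setminus\{z\})\cup(B\cap B(z))$. It is orderable, with the list $B\cap B(z),\ X,\ R\setminus\{z\},\ z$. Hence
\[
\beta_3(G)\ge|R|-1+|B\cap B(z)|,
\]
and the same holds with the colors exchanged. In particular, $\beta_3(G)\ge\max\{|R|,|B|\}-1$, which gives the slope $1$ if $R$ or $B$ is empty. Otherwise we may assume by symmetry that at least half of the edges between $R$ and $B$ are blue. Then some $z\in R$ has $|B\cap B(z)|\ge|B|/2$, and
\[
3\beta_3(G)\ge2\left(|R|-1+\tfrac12|B|\right)+(|B|-1)=2n-7 .
\]
The slope is $2/3$, while $\alpha_3=1/2$.
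\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
The two outer bounds are Lemma~\ref{le:biplower} and Theorem~\ref{thm:explicit}. It remains to prove $CR(K_{s,t},K_3)\le r'_2(K_{s,t})$ for large $t$. Let $G$ be a Gallai coloring on $r'_2(K_{s,t})$ vertices. If it uses at most two colors, it contains an orderable $K_{s,t}$ by definition. If it uses more, then Lemmas~\ref{le:biplower} and~\ref{le:gain} give $\beta_s(G)\ge(\gamma_s/\alpha_s-o(1))t\ge t$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The upper bounds $6$, $10$ and $18$ for $r'_2(4)$, $r'_2(5)$ and $r'_2(6)$ given by Fact~\ref{fa:small} and Lemmas~\ref{le:nine} and~\ref{le:eighteen} are sharp, as shown in~\cite{Li}. The pentagon settles the first. In the $3\times3$ rook's graph, every neighborhood induces $2K_2$ and every non-neighborhood induces $C_4$. Neither is a threshold graph, which settles the second. For the third, an orderable red--blue $K_6$ contains a monochromatic $K_4$, and the Greenwood--Gleason coloring of $K_{17}$~\cite{GrGl} has none. Li also shows, using strongly regular graphs, that Theorem~\ref{thm:explicit} is sharp for $s\in\{2,3\}$ and infinitely many $t$. We have not revisited those constructions.

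Lemma~\ref{le:CRupper} contains the theorem of Chung and Graham~\cite{ChGr} that a coloring with $j$ colors and no rainbow or monochromatic triangle has at most $f(j+1)$ vertices. Indeed, such a coloring has $\tau\le j+1$ by the argument of Lemma~\ref{le:construction}. A short proof of that special case by Gallai partitions was given by Gy\'arf\'as, S\'ark\"ozy, Seb\H{o} and Selkow~\cite{GSSS}.

Beyond $s=6$, the proof of Theorem~\ref{thm:threshold} uses only degrees and parity. Applying~\eqref{eq:count} at further levels might lower the constant, but we do not know how to gain more than a constant factor.

\begin{problem}
Is $r'_2(s)=o(2^s)$?
\end{problem}

\end{document}
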